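# When the reduced dynamics enforces objectivity in pure dephasing models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The same dephasing dynamics can arise from one environment that holds redundant records of the system and from another that holds none. We determine how far this freedom extends for environments of many independent, weakly coupled units, with arbitrary states, dimensions and couplings. The reduced dynamics defines a configuration of points, one for each pointer state. We prove that it fixes the whole partial information plot if and only if these points lie on no real hyperplane and no Hermitian cylinder. For a single noise channel this means on no line and no circle. We also derive a lower bound on redundancy that is computed from the reduced dynamics alone. Records can always be avoided for qubits and qutrits, but from four levels onwards they are unavoidable on an open set of dynamics. For two spins with noise cross-correlation $\zeta$ they are unavoidable exactly when $|\mathrm{Re}\,\zeta|+|\mathrm{Im}\,\zeta|>1$, whether the evolution is Markovian or shows complete revivals.

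## I. Introduction

Decoherence can be observed on a system alone. Objectivity, in the sense of quantum Darwinism, concerns the environment: many of its fragments must each reveal the pointer state [1,2]. It is natural to ask what the first implies about the second.

Megier, Smirne, Campbell and Vacchini [3] gave a negative answer for a qubit in a spin star. They exhibited models with identical non-Markovian reduced dynamics, ranging from a perfect Darwinian plateau to no objectivity at all. Related work describes how mixed environments degrade records [4,5], and recent results give redundancy thresholds for product environments [6]. These analyses start from a specified microscopic model.

A second line of research asks which environments can produce a given map. Kümmerer and Maassen characterised the semigroups generated by classical diffusion and random unitary kicks [7]. Dephasing channels are random unitary up to dimension three [8], but not in dimension four [9,10]. Haagerup and Musat found a four-level dephasing semigroup that no maximally mixed environment reproduces at short times [11]. Seif, Wang and Clerk separated classical from entangling correlated dephasing [12]. These results exclude particular kinds of environment. They do not say how much an arbitrary environment must learn, or whether it learns it redundantly.

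Here we consider all realizations of a given dynamics by many independent weak units. We find a necessary and sufficient condition for the ambiguity of Ref. [3] to occur. We also show that the reduced dynamics can certify objectivity, which to our knowledge has not been established before.

Section II introduces the models. Section III contains the classification and the bound on redundancy. Section IV finds the exact threshold for two central spins and applies it to a dynamics with information backflow. Section V discusses the scope of the results.

## II. A class of many-unit dephasing models

Let $S$ have pointer basis $|a\rangle$, $a=1,\dots,d$. A *model* consists of finite-dimensional units $E_1,\dots,E_N$, initially uncorrelated with $S$ and in a state $\bigotimes_k\rho_k$, and an evolution

$$U(\tau)=\sum_a|a\rangle\langle a|\otimes\bigotimes_{k=1}^N U_a^k(\tau).$$

The unitaries $U_a^k(\tau)$ are continuous in $\tau$ and start at the identity. The units may differ, and their couplings may be noncommuting and time dependent. Put

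$$c^k_{ab}=\mathrm{Tr}\big[\rho_kU_a^{k\dagger}U_b^k\big],\qquad C^F_{ab}=\prod_{k\in F}c^k_{ab}$$

for a fragment $F$ of the environment $E$. The reduced dynamics multiplies $\langle a|\rho_S|b\rangle$ by $C^E_{ba}$.

Let $C(\tau)$, $0\le\tau\le t$, be a continuous dephasing dynamics with no vanishing entries. A *realization* of it is a sequence of models with $N\to\infty$ such that, uniformly in $\tau$,

$$C^E(\tau)\to C(\tau),\qquad \max_{k,a,b}\big(1-|c^k_{ab}(\tau)|\big)\to0. \tag{1}$$

Thus decoherence is a cumulative effect of many units. The spin star of Ref. [3] is an example when its couplings scale as $N^{-1/2}$.

Exponentials and logarithms of $d\times d$ matrices are taken entrywise. Let $L(\tau)$ be the continuous logarithm of $C(\tau)$ with $L(0)=0$, and define

$$K_{ab}=L_{ab}-L_{a1}-L_{1b}.$$

Quantities without a time argument are evaluated at $t$. Inner products are linear in the second slot.

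Purify $\rho_k$ to a vector $\psi^k$ on $E_k\otimes R_k$, and set $\psi_a^k=(U_a^k\otimes1)\psi^k$. Our proofs rest on the fact that **the state $\sigma_k$ of the reference $R_k$ is the same for all $a$.**

Pointer-dependent phases amount to a unitary on $S$, and affect neither $K$ nor any information quantity below. We choose them so that $c^k_{1a}>0$, which replaces $L_{ab}$ by $L_{ab}-i\,\mathrm{Im}(L_{1b}-L_{1a})$. Define

$$\xi_a^k=\psi_a^k-\psi_1^k,\qquad \varepsilon_k=\max_a|\xi_a^k|^2,\qquad Z_a=\bigoplus_k\xi_a^k .$$

A *random fragment of fraction $f$* is a uniformly chosen set of $\lfloor fN\rfloor$ units.

**Lemma 1.** *In every realization, $\sum_k\varepsilon_k$ is bounded, $\sum_k\varepsilon_k^2\to0$, and $\langle Z_a,Z_b\rangle\to K_{ab}$. For a random fragment, $C^F\to e^{fL}$ in probability.*

*Proof.* Since $|\xi_a^k|^2=2(1-c^k_{1a})$, we have $\max_k\varepsilon_k\to0$ uniformly in time. Moreover,

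$$c^k_{ab}-1=\langle\xi_a^k,\xi_b^k\rangle+(c^k_{a1}-1)+(c^k_{1b}-1), \tag{2}$$

so $|c^k_{ab}-1|\le2\varepsilon_k$. The principal logarithms $\ell^k_{ab}=c^k_{ab}-1+O(\varepsilon_k^2)$ are therefore continuous in time, and (1) gives $\sum_k\ell^k\to L$.

From $\varepsilon_k\le-2\sum_a\ell^k_{1a}$, the sum $\sum_k\varepsilon_k$ is bounded. Hence $\sum_k\varepsilon_k^2\to0$, and summing (2) gives the limit of $\langle Z_a,Z_b\rangle$. Finally, $\sum_{k\in F}\ell^k_{ab}$ has mean tending to $fL_{ab}$ and variance at most $\sum_k|\ell^k_{ab}|^2\to0$. ∎

A realizable dynamics thus has $K(\tau)\ge0$ at all times, which we assume from now on. Write $K_{ab}=\langle z_a,z_b\rangle$, with $z_1=0$ and the $z_a$ spanning $\mathbb C^r$. Up to phases $i(\phi_b-\phi_a)$, the matrix $L$ equals

$$\mathcal L[z]_{ab}=\langle z_a,z_b\rangle-\tfrac12|z_a|^2-\tfrac12|z_b|^2 .$$

We call $\{z_a\}$ the *pointer configuration*. Translating it changes only the phases, and $\mathcal L[z\oplus z']=\mathcal L[z]+\mathcal L[z']$. For a semigroup, the coordinates of $z_a/\sqrt t$ are the eigenvalues of $r$ diagonal Lindblad operators.

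To construct realizations we combine pure units with the two kinds of noise that underlie Ref. [7].

**Lemma 2.** *Suppose that, up to phases, $L=\mathcal L[z']+\sum_j\mathcal L[w^j]$, where each configuration $w=w^j$ consists either of (a) real numbers or of (b) vectors with a common squared length $\gamma>0$. Then there is a realization with identical units, each a tensor product of the following parts at time $t$:*

- *a pure part whose conditional states have Gram matrix $e^{\mathcal L[z']/N}$, up to phases;*
- *for each $w$ of type (a), a fair classical bit that acquires the phase $e^{\pm iw_a/\sqrt N}$;*
- *for each $w$ of type (b), a classical bit equal to $1$ with probability $\gamma/N$, in which case an auxiliary pure system is taken to the state $w_a/\sqrt\gamma$.*

*Proof.* The last two parts contribute to $c^k_{ab}$ the factors $\cos[(w_b-w_a)/\sqrt N]$ and $1+(\langle w_a,w_b\rangle-\gamma)/N$. Both equal $1+\mathcal L[w]_{ab}/N+O(N^{-2})$.

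It remains to specify earlier times. Let $\theta(\tau)$ vanish for $\tau\le t-1/N$ and rise continuously to $\theta(t)=1$. Multiply the phases in (a) by $\sqrt\theta$. In (b), use auxiliary states with overlaps $1-\theta+\theta\langle w_a,w_b\rangle/\gamma$. Give the pure part the Gram matrix

$$\exp\{[(1-\theta)L(\tau)+\theta L']/N\},\qquad L'=L(t)-\sum_j\mathcal L[w^j].$$

This matrix is positive semidefinite by the Schur product theorem. The columns of the square roots of these Gram matrices are continuous paths of unit vectors, and such paths are generated by continuous unitaries. The total logarithm is $(1-\theta)L(\tau)+\theta L(t)+O(1/N)$, which tends uniformly to $L(\tau)$. ∎

For a semigroup no fast switching is needed, since all parts can be scaled by $\theta=\tau/t$. If every $w$ of type (b) is scalar, only the pure part has a state that depends on $a$ at time $t$.

## III. Spreading of records

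### A. Quantifiers of records

Let the system start in $\sum_a\sqrt{p_a}|a\rangle$ with all $p_a>0$. Write $h(C)$ for the von Neumann entropy of the matrix $[\sqrt{p_ap_b}\,C_{ab}]$. Given the pointer value $a$, a fragment is in the state $\rho_a^F=\bigotimes_{k\in F}U_a^k\rho_kU_a^{k\dagger}$. Let $\chi_F$ be the Holevo information of the ensemble $\{p_a,\rho_a^F\}$.

The joint state of $S$ and $F$ is unitarily equivalent to the product of the initial state of $F$ and the system state dephased by $E\setminus F$. This gives the known identity [4]

$$I(S:F)=\chi_F+h(C^E)-h(C^{E\setminus F}). \tag{3}$$

The average of (3) over random fragments, as a function of $f$, is the *partial information plot*. By Lemma 1, only $\chi_F$ can depend on the realization in the limit.

Now put $\Psi_a=\bigotimes_{k\in F}\psi_a^k$ and consider the pure state $\sum_a\sqrt{p_a}|a\rangle\otimes\Psi_a$. In it, $F$ has the same entropy as $SR_F$, and $R_F$ has the entropy of each $\rho_a^F$. Therefore

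$$\chi_F=h(C^F)-I(S:R_F). \tag{4}$$

Pure units attain the maximum $h(C^F)$.

To quantify redundancy we use the fidelity $\Phi^F_{ab}=\|\sqrt{\rho_a^F}\sqrt{\rho_b^F}\|_1=\prod_{k\in F}\Phi^k_{ab}$ and the *record exponent*

$$\Lambda_{ab}=\liminf_{N\to\infty}\big(-\ln\Phi^E_{ab}\big).$$

Since $\Phi^k_{ab}\ge|c^k_{ab}|\ge1-2\varepsilon_k$, we have $\Lambda_{ab}\le\frac12|z_a-z_b|^2$. The sampling argument of Lemma 1 also gives $\Phi^F_{ab}\le e^{-f\Lambda_{ab}+o(1)}$ for a random fragment, with probability tending to one.

By the Barnum–Knill bound [13], some measurement on $F$ identifies $a$ with error probability at most $\sum_{a\ne b}\sqrt{p_ap_b}\,\Phi^F_{ab}$. Put $\Lambda=\min_{a\neq b}\Lambda_{ab}$. For $0<\eta<1$, a random partition of $E$ then supplies

$$\mathcal R=\left\lfloor\frac{\Lambda}{\ln[(d-1)/\eta]}\right\rfloor \tag{5}$$

disjoint fragments, each revealing the pointer value with error at most $\eta+o(1)$.

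When $f\Lambda$ is large, Holevo's and Fano's inequalities make $\chi_F$ close to the pointer entropy. When $(1-f)\Lambda$ is large too, the last two terms of (3) nearly cancel, because $|C_{ab}|\le e^{-\Lambda}$ for $a\ne b$. A large $\Lambda$ therefore implies a Darwinian plateau made of readable records.

### B. Model dependence of the partial information plot

Assume $r\ge1$. A *Hermitian cylinder* is a set $\{z\in\mathbb C^r:|Mz+u|=\text{const}\}$, where $M\ne0$ is a complex-linear map into a Hilbert space and $u$ is a vector in that space. We call a configuration **rigid** if it is contained in no real affine hyperplane and in no Hermitian cylinder. For $r=1$, this means that the points are neither collinear nor concyclic.

**Theorem 1.**

*(i) If the configuration is rigid, every realization satisfies $\max_F|\chi_F-h(C^F)|\to0$. For a random fragment it follows that, in probability,*

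$$\chi_F\to h(e^{fL}),\qquad I(S:F)\to h(e^{fL})+h(e^{L})-h(e^{(1-f)L}). \tag{6}$$

*(ii) If it is not rigid, there are two realizations with exactly the same reduced dynamics for every $N$, such that one obeys (6) and the other has strictly smaller limits for every $f\in(0,1]$.*

*Proof of (i).* Fix $a,b$ and write $\sigma=\bigotimes_{k\in F}\sigma_k$. We claim that

$$\langle\Psi_a|W|\Psi_b\rangle-C^F_{ab}\,\mathrm{Tr}(\sigma W)\to0, \tag{7}$$

uniformly over fragments $F$ and operators $W$ on $R_F$ with $\|W\|\le1$.

By trace-norm duality, (7) says that the state of $SR_F$ in (4) approaches the product of its marginals. The conditional entropy of $S$ given $R_F$ is continuous in trace norm, with a modulus depending only on $d$ [14]. Thus (7) implies $I(S:R_F)\to0$, and (i) follows from (3), (4) and Lemma 1.

*Step 1: reduction to single units.* Number the units of $F$ as $1,\dots,n$. Let $W_k$ be the partial expectation of $W$ in the state $\sigma_{k+1}\otimes\dots\otimes\sigma_n$, and put $D_k=W_k-W_{k-1}$. Then

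$$W-\mathrm{Tr}(\sigma W)=\sum_kD_k,\qquad \|D_k\|\le2,\qquad \mathrm{Tr}_{R_k}(\sigma_kD_k)=0 .$$

The last property makes the $D_k$ orthogonal to each other and to the identity for both forms $\mathrm{Tr}(\sigma X^\dagger X')$ and $\mathrm{Tr}(\sigma X'X^\dagger)$. Hence $\sum_k\mathrm{Tr}(\sigma D_k^\dagger D_k)\le1$ and $\sum_k\mathrm{Tr}(\sigma D_kD_k^\dagger)\le1$.

Define operators on $R_k$ by

$$Y_k=\Big(\prod_{l=k+1}^nc^l_{ab}\Big)\,\big\langle\psi_a^1\cdots\psi_a^{k-1}\big|D_k\big|\psi_b^1\cdots\psi_b^{k-1}\big\rangle ,$$

and set $Y_k=0$ outside $F$. The left side of (7) equals $\sum_k\langle\psi_a^k|Y_k|\psi_b^k\rangle$.

We have $\|Y_k\|\le2$ and $\mathrm{Tr}(\sigma_kY_k)=0$. In addition, $Y_k^\dagger Y_k$ is bounded above by the partial expectation of $D_k^\dagger D_k$ in $\psi_b^1\cdots\psi_b^{k-1}$. The same holds for $Y_kY_k^\dagger$ with $D_kD_k^\dagger$ and $\psi_a^1\cdots\psi_a^{k-1}$. Both vectors have reference state $\sigma_1\otimes\dots\otimes\sigma_{k-1}$, so

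$$\sum_k\mathrm{Tr}(\sigma_kY_k^\dagger Y_k)\le1,\qquad\sum_k\mathrm{Tr}(\sigma_kY_kY_k^\dagger)\le1 .$$

*Step 2: use of rigidity.* Put $Y=\bigoplus_kY_k$, $u=\bigoplus_kY_k\psi_1^k$ and $u'=\bigoplus_kY_k^\dagger\psi_1^k$. Then $\|Y\|\le2$ and $|u|,|u'|\le1$. For all labels $j,l$,

$$\sum_k\langle\psi_j^k|Y_k|\psi_l^k\rangle=\langle Z_j,YZ_l\rangle+\langle Z_j,u\rangle+\langle u',Z_l\rangle . \tag{8}$$

Because the reference states do not depend on $j$, expression (8) vanishes for $j=l$. For the same reason,

$$|YZ_j+u|=|u|\quad\text{for all }j. \tag{9}$$

Suppose that (7) fails along some sequence of $N$, $F$ and $W$. Pass to a subsequence on which the bounded Gram matrix of the vectors $Z_j,YZ_j,u,u'$ converges. Its limit is the Gram matrix of vectors $z_j,y_j,u,u'$, where the $z_j$ form the pointer configuration.

For all coefficients $\lambda_j$ we have $|\sum_j\lambda_jy_j|\le2|\sum_j\lambda_jz_j|$. Hence $y_j=Mz_j$ for a linear map $M$ on $\mathbb C^r$. By (9) and the absence of cylinders, $M=0$.

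The case $j=l$ of (8) now gives $\langle z_j,u\rangle+\langle u',z_j\rangle=0$. Since $z_1=0$ and no hyperplane contains the points, they span $\mathbb C^r$ over the reals. The identity therefore holds for every $z\in\mathbb C^r$. Comparing $z$ with $iz$ shows that its two terms vanish separately. So (8) tends to zero for $(j,l)=(a,b)$, a contradiction.

*Proof of (ii).* If the points lie in a hyperplane, there is a unit vector $\hat n$ for which all $w_a=\langle\hat n,z_a\rangle$ are real. Put $z'_a=z_a-w_a\hat n$.

If they lie on a cylinder, rescale $M$ and $u$ so that $\|M\|\le1$. Put $w_a=Mz_a+u$ and $z'_a=(1-M^\dagger M)^{1/2}z_a$.

In both cases $L=\mathcal L[z']+\mathcal L[w]$ up to phases. The $w_a$ are not all equal, because the $z_a$ span $\mathbb C^r$. Take the realization of Lemma 2.

The distribution of its classical bits does not depend on $a$, and given the bits the states of $F$ are pure. Thus $\chi_F$ is the average of $h$ over the conditional Gram matrices. The central limit theorem in case (a), and the Poisson limit theorem in case (b), give

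$$\chi_F\to\mathbb E\,h\big(e^{f\mathcal L[z']}\circ X\big),$$

where $\circ$ is the entrywise product. In case (a), $X_{ab}=e^{i\sqrt fG(w_b-w_a)}$ with $G$ standard normal. In case (b), $X_{ab}=(\langle w_a,w_b\rangle/\gamma)^n$ with $n$ Poisson of mean $f\gamma$.

In either case $X$ is not constant and $\mathbb EX=e^{f\mathcal L[w]}$. Strict concavity of the entropy makes the limit smaller than $h(e^{fL})$, and (3) transfers the gap to $I(S:F)$.

For the other realization, include each $R_k$ in its unit. This leaves every $c^k(\tau)$ unchanged and makes the units pure, so (6) holds. ∎

Rigid configurations in $\mathbb C^r$ exist exactly when $d\ge2r+2$. Indeed, any $2r+1$ or fewer points lie on a hyperplane or a sphere. Conversely, take the $2r+1$ vertices of a simplex together with an interior point $z_*=\sum_a\lambda_az_a$, where $\lambda_a>0$ and $\sum_a\lambda_a=1$. On a cylinder through all these points we would have

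$$0=\sum_a\lambda_a|Mz_a+u|^2-|Mz_*+u|^2=\sum_a\lambda_a|M(z_a-z_*)|^2,$$

which forces $M=0$. Adding further points preserves rigidity.

### C. A model-independent bound on redundancy

Adding a weak extra noise channel can destroy rigidity. We now show that the resulting objectivity is stable.

Let $T$ be a unitary and $v$ a vector on a finite-dimensional space containing the $z_a$. Call $(T,v)$ *admissible* if

$$q(z)=\langle z,(T-1)z\rangle+\langle z,v\rangle-\langle v,Tz\rangle$$

takes the same value at all points of the configuration. Define

$$\Lambda^*_{ab}=\inf_{(T,v)\ \text{admissible}}\ \tfrac12|Tz_b+v-z_a|^2 . \tag{10}$$

This is a semidefinite program in the Gram matrix of the vectors $z_j,Tz_j,v$, and its only input is $K$. Its value is unchanged by a translation $z\to z-z_0$, which is compensated by $v\to v+(T-1)z_0$.

**Theorem 2.** *Every realization satisfies $\Lambda_{ab}\ge\Lambda^*_{ab}$. The function $\Lambda^*_{ab}$ is lower semicontinuous and positively homogeneous of degree one in $K$. For a rigid configuration it takes the largest possible value, $\frac12|z_a-z_b|^2$.*

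*Proof.* Homogeneity follows by scaling $z$ and $v$.

For semicontinuity, let $K_n\to K$ and choose nearly optimal pairs $(T_n,v_n)$. Since $(1,0)$ is admissible, the objective is bounded, and so is $v_n$. Along a subsequence attaining the lower limit, the Gram matrices converge to that of vectors $z_j,z'_j,v$ with $\langle z'_j,z'_l\rangle=\langle z_j,z_l\rangle$. Hence $z'_j=Tz_j$ for a unitary $T$. Admissibility and the objective both pass to the limit.

Now take a model with $N$ units. Uhlmann's theorem [15] provides unitaries $V_k$ on $R_k$ with $\langle\psi_a^k|V_k|\psi_b^k\rangle=\Phi^k_{ab}$. Set

$$T=\bigoplus_kV_k,\qquad v=\bigoplus_k(V_k-1)\psi_1^k .$$

Expanding $q$ gives

$$q(Z_j)=\sum_k\big(\langle\psi_j^k|V_k|\psi_j^k\rangle-\langle\psi_1^k|V_k|\psi_1^k\rangle\big)=0,$$

again because the reference states do not depend on $j$. So $(T,v)$ is admissible for $\{Z_j\}$. Since $TZ_b+v-Z_a=\bigoplus_k(V_k\psi_b^k-\psi_a^k)$, we obtain

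$$-\ln\Phi^E_{ab}\ \ge\ \sum_k(1-\Phi^k_{ab})\ \ge\ \Lambda^*_{ab}[Z]. \tag{11}$$

Lemma 1 and semicontinuity yield $\Lambda_{ab}\ge\Lambda_{ab}^*$.

Finally, $2\,\mathrm{Re}\,q(z)=|v|^2-|(T-1)z+v|^2$. For a rigid configuration, admissibility therefore forces $T=1$ on $\mathbb C^r$. Then $q(z)=2i\,\mathrm{Im}\langle z,v\rangle$, and the absence of hyperplanes gives $v\perp\mathbb C^r$. The objective becomes $\frac12|z_a-z_b|^2+\frac12|v|^2$. ∎

Inequality (11) holds at finite $N$ and at any coupling strength.

**Corollary.** *If $d\le3$, or if $r=1$ and the configuration is not rigid, some realization has $\chi_F=0$ for all fragments at time $t$. For every $d\ge4$, the matrices $K\geq0$ with $\min_{a\ne b}\Lambda^*_{ab}>0$ form a nonempty, relatively open cone. Along each ray of this cone, the redundancy (5) of every realization has a lower bound that grows linearly with $K$.*

*Proof.* In the first two cases, each complex coordinate of the configuration lies on a line or a circle. After a translation and a rotation it is real or has constant modulus. Lemma 2 then applies with $z'=0$ and scalar $w^j$.

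For $d\ge4$, choose $d$ distinct points of $\mathbb C$ that lie on no line or circle, and apply Theorem 2. ∎

With a single noise channel there is thus a dichotomy. Either the records can be removed entirely, or every environment holds the maximal amount.

## IV. Objectivity and information backflow

### A. Exact threshold for two central spins

Label the pointer states of two spins by $s_1,s_2=\pm1$. Correlated dephasing of equal strength [12] corresponds to

$$z_{s_1s_2}=s_1A+s_2B,\qquad |A|^2=|B|^2=\Gamma>0,\qquad\langle A,B\rangle=\Gamma\zeta .$$

Here $\zeta=x+iy$ is any point of the closed unit disc. Put $\Delta=|x|+|y|-1$.

**Theorem 3.** *If $\Delta\le0$, some realization has $\chi_F=0$ for all fragments at time $t$. If $\Delta>0$, every realization satisfies*

$$\Lambda_{ab}\ge\begin{cases}2\Gamma\Delta&\text{if $a,b$ differ in one spin,}\\[2pt] 2\Gamma\Delta^2/(1-|y|)&\text{if they differ in both,}\end{cases} \tag{12}$$

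*and some realization attains the second bound for one pair.*

In particular, $\Lambda\ge2\Gamma\Delta^2$ whenever $\Delta>0$. If also $|x|+2|y|\le2$, the least value of $\Lambda$ over all realizations is exactly $2\Gamma\Delta^2/(1-|y|)$.

*Proof.* We write the proof for $\Gamma=1$; the general case follows by scaling. Relabelling $s_2\to-s_2$ and exchanging the spins send $\zeta$ to $-\zeta$ and $\bar\zeta$, so we may assume $x,y\ge0$. If $\Delta>0$, then $y<1$, and we set

$$\alpha_*=\frac{1-x^2-y^2}{2(1-y)}\in[0,y).$$

*Constructions.* Split the Gram matrix of $A,B$ as

$$\begin{pmatrix}1&\zeta\\ \bar\zeta&1\end{pmatrix}=\alpha\begin{pmatrix}1&i\\-i&1\end{pmatrix}+\begin{pmatrix}1-\alpha&x+i(y-\alpha)\\x-i(y-\alpha)&1-\alpha\end{pmatrix}.$$

The first term describes the concyclic points $\sqrt\alpha(s_1+is_2)$, which can be realized without records.

For $\Delta\le0$, choose $\alpha=y$. The second term is then real and positive semidefinite, so it gives configurations of type (a) in Lemma 2. No records remain.

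For $\Delta>0$, choose $\alpha=\alpha_*$. The second term is then positive semidefinite of rank one, and we realize it by the pure part. The pair $(+,-),(-,+)$ has exponent $4(1-\alpha_*-x)=2\Delta^2/(1-y)$.

*Consequences of admissibility.* Assume $\Delta>0$ and let $(T,v)$ be admissible. For a vector $u$, put $u_\pm=\frac12(T\pm1)u$. Unitarity gives

$$\langle u_+,w_+\rangle+\langle u_-,w_-\rangle=\langle u,w\rangle,\qquad\langle u_+,w_-\rangle+\langle u_-,w_+\rangle=0 . \tag{13}$$

The coefficients of $s_1s_2$, $s_1$ and $s_2$ in $q(z_{s_1s_2})$ must vanish. By (13), their real and imaginary parts give

$$\mathrm{Re}\langle A_-,B_-\rangle=\mathrm{Im}\langle A_+,B_-\rangle=0,$$

$$\mathrm{Im}\langle u_+,v\rangle=\mathrm{Re}\langle u_-,v\rangle=0\quad\text{for }u=A,B. \tag{14}$$

We can therefore introduce real numbers $\alpha,\beta,\mu,\nu$ by

$$|A_-|^2+|B_-|^2=2\alpha,\quad\langle A_-,B_-\rangle=i\beta,\quad\langle A_+,B_-\rangle=\mu,\quad\langle B_+,B_-\rangle=i\nu .$$

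Then $|\beta|\le\alpha$, while $|A_+|^2+|B_+|^2=2(1-\alpha)$ and $\langle A_+,B_+\rangle=x+i(y-\beta)$. The Cauchy–Schwarz inequality gives

$$x^2+(y-\beta)^2\le(1-\alpha)^2 .$$

It follows that $\alpha\le1-x<y$, so $y-\beta\ge y-\alpha>0$. Substituting this back gives $\alpha\le\alpha_*$.

*Both spins differ.* Take $z_a=-z_b=A+sB$ with $s=\pm1$. The vector in (10) is $\delta=v-2(A_++sB_+)$. By (14),

$$\mathrm{Im}\langle A_+-sB_+,\delta\rangle=-4s(y-\beta).$$

Since $|A_+-sB_+|^2\le2(1-\alpha+x)$, we find

$$\tfrac12|\delta|^2\ge\frac{4(y-\alpha)^2}{1-\alpha+x}\ge\frac{4(y-\alpha_*)^2}{1-\alpha_*+x}=\frac{2\Delta^2}{1-y}.$$

The second inequality holds because the fraction decreases in $\alpha$ on $[0,y]$.

*One spin differs.* Exchanging the spins and conjugating all vectors leaves $\zeta$ and (10) unchanged. It thus suffices to take $z_a=A+sB$ and $z_b=-A+sB$. Now $\delta=v-2A_++2sB_-$, and (13) and (14) give

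$$\mathrm{Im}\langle A_+,\delta\rangle=\mathrm{Re}\langle A_-,\delta\rangle=0,$$

$$\mathrm{Im}\langle B_+,\delta\rangle=2(y-\beta)+2s\nu,\qquad\mathrm{Re}\langle B_-,\delta\rangle=2s|B_-|^2-2\mu .$$

The vectors $P=A_+-B_++s(i-1)B_-$ and $Q=A_-+iB_-$ have squared norms

$$|P|^2=2(1-\alpha-x)+2|B_-|^2+2s(\nu-\mu),\qquad|Q|^2=2(\alpha-\beta).$$

Combining these relations,

$$\begin{aligned}2\Delta+|P|^2+|Q|^2&=\mathrm{Im}\langle B_+,\delta\rangle+s\,\mathrm{Re}\langle B_-,\delta\rangle\\&=-\mathrm{Im}\langle P,\delta\rangle-s\,\mathrm{Re}\langle Q,\delta\rangle\\&\le|P|^2+|Q|^2+\tfrac12|\delta|^2 .\end{aligned}$$

Hence $\frac12|\delta|^2\ge2\Delta$. Theorem 2 turns both estimates into (12). ∎

### B. A spin star with complete revivals

Consider a star with two central spins and the time-independent Hamiltonian ($\hbar=1$)

$$H=\sum_{k=1}^N\Big[\frac\omega2\sigma_z^k+\frac g{\sqrt N}\big(\sigma_z^{(1)}\sigma_x^k+\sigma_z^{(2)}\sigma_\varphi^k\big)\Big].$$

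Here $\sigma_\varphi=\cos\varphi\,\sigma_x+\sin\varphi\,\sigma_y$ with $0<\varphi<\pi/2$. Each unit starts in the thermal state $(1+m\sigma_z)/2$.

In the interaction picture, the Magnus expansion gives

$$U_a^k=\exp\big[-iX_a/\sqrt N-iX'_a/N+O(N^{-3/2})\big]$$

with Hermitian $X_a$ and $X'_a$. Up to a rotation about the $z$ axis that is common to all $a$,

$$X_a=\frac{2g}{\omega}\sin\frac{\omega\tau}2\,(s_1\sigma_x+s_2\sigma_\varphi).$$

Since $\langle X_a\rangle=0$, we obtain, up to phases,

$$L_{ab}=\langle X_aX_b\rangle-\tfrac12\langle X_a^2\rangle-\tfrac12\langle X_b^2\rangle .$$

This is the dynamics of Theorem 3 with

$$\Gamma(\tau)=\frac{4g^2}{\omega^2}\sin^2\frac{\omega\tau}2,\qquad\zeta=\cos\varphi+im\sin\varphi .$$

The initial states $(|a\rangle\pm|b\rangle)/\sqrt2$ evolve to trace distance $|C_{ab}(\tau)|$, which returns to one at $\tau=2\pi/\omega$. The information backflow, in the sense of Ref. [16], is therefore complete.

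Nevertheless, $\Delta>0$ exactly when

$$|m|>\tan(\varphi/2).$$

In that case *every* realization of this reduced dynamics has $\Lambda\ge2\Gamma(t)\Delta^2$. At $t=\pi/\omega$, the guaranteed redundancy grows as $g^2/\omega^2$. At any finite temperature the condition holds for a range of angles.

At zero temperature $|\zeta|=1$, and the four points form a parallelogram in $\mathbb C$ that is not a rectangle. This configuration is rigid, so all realizations share the plot (6).

The threshold does not involve the time profile $\Gamma(\tau)$. It is the same for the Markovian semigroup with $\Gamma\propto\tau$.

## V. Conclusions

For many independent weak units, the ambiguity found in Ref. [3] occurs precisely when the pointer configuration is not rigid. It is unavoidable for a qubit, because two points always lie on a line. From four levels onwards, tomography of the system alone can certify redundant records, and in the rigid case it determines the entire partial information plot. The deciding feature is the geometry of the dephasing, rather than the presence of backflow.

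Some assumption on the structure of the environment is necessary. If $\sum_{a<b}|C_{ab}|\le1$, the map at time $t$ is an average over random phases. To see this, choose the pair $a<b$ with probability $|C_{ab}|$, or no pair with the remaining probability. Lock the relative phase of the chosen pair to $\arg C_{ab}$, and otherwise assign independent random signs. A single strongly coupled unit, or many weak units sharing one classical variable, can apply these phases without acquiring any record. Our results exclude such environments through (1) and the product initial state.

We have not determined whether the bound (10) is attained for every configuration. The exact minimum of $\Lambda$ for two spins also remains open when $|x|+2|y|>2$ and $|\zeta|<1$.
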